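\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Automorphism groups of families of curves]{On the automorphism groups of families of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H37; Secondary 14H10, 14G17}

\begin{abstract}
We determine how large the automorphism group of the generic member of a $d$-dimensional family of curves of genus $g$ in characteristic $p$ can be. For every $p$ and every $d\geq 1$, the maximal order of growth is $g^{2+1/(2d+1)}$. In particular, it is $g^{7/3}$ for non-isotrivial curves. Above a quadratic threshold, we obtain the exact bound and show that all curves which occur are supersingular Artin--Schreier covers of the line.
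\end{abstract}

\maketitle

\section{Introduction and notations}

In 1893, Adolf Hurwitz proved in \cite{Hu} that a complex curve of genus $g\geq2$ has at most $84(g-1)$ automorphisms. His method also shows that symmetry has to be paid for with moduli. If a group $G$ acts on all members of a $d$-dimensional family of complex curves, then $(d-1)\vert G\vert\leq 4(g-1)$.

Both statements fail in characteristic $p$, and the replacement for the first one is classical. Henning Stichtenoth proved the bound $16g^4$ for all curves except the Hermitian ones \cite{St73}. Hans-Wolfgang Henn determined the curves with more than $8g^3$ automorphisms \cite{He}. Quadratic bounds hold under assumptions on the $p$-rank by work of Sh\=oichi Nakajima \cite{Na} and of Massimo Giulietti and G\'abor Korchm\'aros \cite{GK}; see also \cite{Mo} and \cite{GKT}. Large $p$-groups of automorphisms are studied in \cite{LM}, \cite{MR} and \cite{Ta}.

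Less is known about the second statement. The curves on Henn's list are defined over finite fields, so $8g^3$ is a bound for every family with $d\geq1$. The question of how far the general bounds improve for curves that can be deformed together with their group was taken up by Aristides Kontogeorgis \cite{Ko}. For Mumford curves, the maximal order of growth is $g^{3/2}$ \cite{CKK}. Claus Lehr and Michel Matignon described families of Artin--Schreier curves whose groups have quadratic order and whose dimension is logarithmic in $g$ \cite{LM}. To our knowledge, the correct exponent has not been determined for any $d\geq 1$.

In this article, we show that the exponent is $2+\frac{1}{2d+1}$ in every characteristic, with no assumption on the group or on the $p$-rank. We also determine the extremal families. They are made up of curves studied by Gerard van der Geer and Marcel van der Vlugt \cite{GV1}. The main step is a degeneration argument, which shows that a large group acting on a non-constant family has a fixed point. It does not use the classification of finite simple groups.

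\subsection{Notations} \hfill\\
Let $K$ be an algebraically closed field of characteristic $p$. Curves over $K$ are smooth, projective and connected. Unless stated otherwise, $X$ is a curve of genus $g\geq2$ and $G$ is a subgroup of $\Aut(X)$. We write $\wp(y):=y^p-y$.

The \emph{number of moduli} $d(X)$ is the transcendence degree over $\F_p$ of the residue field of the point of $X$ in the moduli space $M_g$. Equivalently, it is the least transcendence degree of an algebraically closed subfield of $K$ over which $X$ is defined. Thus $d(X)=0$ means that $X$ is defined over a finite field. If $X$ is the geometric generic fibre of a family whose image in $M_g$ has dimension $d$, then $d(X)\geq d$.

If $K_0\subseteq K$ is algebraically closed, then every element of $K$ with a finite orbit under $\Aut(K/K_0)$ lies in $K_0$. We use this fact several times.

\subsection{Main results of this article} \hfill\\
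Our main theorem describes the curves with moduli whose automorphism group exceeds a quadratic bound.

\begin{theorem}\label{Main}
Let $X$ be a curve of genus $g\geq2$ with $d:=d(X)\geq1$ and assume
\[
\vert{\Aut(X)}\vert>504(g-1)^2.
\]
\begin{enumerate}
\item[a)] The group $\Aut(X)$ has a fixed point. There are a power $Q>1$ of $p$ and a finite $\F_p$-vector space $W$ of polynomials of the form $\sum_{i\geq0}a_ix^{Q^{2i+1}+1}$ such that $X$ has the function field $K(x,\wp^{-1}(W))$. In particular, $X$ is supersingular.
\item[b)] We have
\begin{equation}\label{Bound}
\vert{\Aut(X)}\vert\leq\frac{4p}{p-1}\,g^2\left(1+\left(\frac{2g}{p-1}\right)^{\frac{1}{2d+1}}\right).
\end{equation}
Equality holds if and only if $X$ has an equation
\begin{equation}\label{Extremal}
y^p-y=x^{Q^{2d+1}+1}+\sum_{i=0}^{d-1}a_ix^{Q^{2i+1}+1},
\end{equation}
where $Q>1$ is a power of $p$ and $a_0,\ldots,a_{d-1}$ are algebraically independent over $\F_p$.
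\end{enumerate}
For every $p$, every $d\geq1$ and every $Q\geq125$, the curve \eqref{Extremal} has $d$ moduli and satisfies the assumption.
\end{theorem}

The right-hand side of \eqref{Bound} is less than $19g^{2+1/(2d+1)}$. Hence, we obtain the following statement.

\begin{corollary}\label{Exponent}
Every curve with at least $d\geq1$ moduli satisfies
\[
\vert{\Aut(X)}\vert\leq504\,g^{2+\frac{1}{2d+1}}.
\]
The exponent is best possible for every $p$ and every $d$. In particular, the optimal exponent for curves that are not defined over a finite field is $\frac73$.
\end{corollary}

We do not claim that the constant $504$ is optimal. For groups below the quadratic threshold, the number of moduli is governed by a second and more elementary inequality.

\begin{theorem}\label{Small}
For every curve $X$ of genus $g\geq2$ and every $G\leq\Aut(X)$, we have
\[
d(X)\leq4\left(1+\frac{g-1}{\vert G\vert}\right)\left(1+\log_p\vert G\vert\right).
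\]
\end{theorem}

Example \ref{SmallSharp} shows that this is sharp up to an absolute constant for suitable genera, from groups of order $p$ up to groups of quadratic order.

\subsection{Overview of this article} \hfill\\
Section \ref{Genus} contains the estimates that follow from the genus formula alone. In Section \ref{AS}, we describe the elementary-abelian covers of the affine line to which many translations lift, and we construct the extremal curves.

In Section \ref{Fixed}, we prove Theorem \ref{Main} in the special case that the group has a fixed point. The tame part of the group then restricts the exponents that can occur in the equations of the curve, and the number of these exponents bounds the number of moduli.

The general case is reduced to the special one in Section \ref{General}. By Proposition \ref{Degenerates}, a non-constant family with a large group has a singular stable fibre. This fibre has at most $3g-3$ nodes, so each node has a large stabiliser. In Proposition \ref{FixedPoint}, we deduce the existence of a fixed point from the structure of these stabilisers. Finally, Theorem \ref{Small} is proven in Section \ref{AnyOrder}.

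\section{Application of the Hurwitz genus formula}\label{Genus}

We use the theory of higher ramification groups as presented in \cite[Chapters IV and V]{Se}. The stabiliser in $G$ of a point of $X$ has the form $I=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. Let $P=P_1\supseteq P_2\supseteq\ldots$ be the ramification groups in the lower numbering. The different exponent is
\[
\delta=\vert I\vert-1+\sum_{i\geq1}\left(\vert P_i\vert-1\right).
\]
We call the point and its image in $X/G$ \emph{wild} if $P\neq1$, and we then set $\beta:=\delta/\vert I\vert-1$. The integer $\beta\vert I\vert$ is at least $\vert P\vert-2$. If it is not zero, it is therefore at least $\vert P\vert/3$. Thus,
\begin{equation}\label{Beta}
\beta=0\quad\text{or}\quad\beta\geq\frac{1}{3m}.
\end{equation}

We need two bounds of Stichtenoth for point stabilisers (\cite{St73}, see also \cite[Chapter 11]{HKT}), namely
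\begin{equation}\label{Stich}
m\leq4g+2\quad\text{and}\quad\vert P\vert\leq8g^2.
\end{equation}
The first one also holds for $g=1$. Furthermore, we recall the elementary fact behind Hurwitz's bound. For integers $a,b\geq0$ and $e_j\geq2$, we have
\begin{equation}\label{42}
2a-2+b+\sum_j\left(1-\frac1{e_j}\right)\notin\left(0,\frac1{42}\right).
\end{equation}

\begin{lemma}\label{pGroup}
Let $S$ be a $p$-group of automorphisms of a curve $X$.
\begin{enumerate}
\item[a)] Let $X$ have $p$-rank zero and arbitrary genus, and let $S\neq1$. Then, $S$ fixes exactly one point and acts freely on its complement.
\item[b)] Let $g\geq2$ and let $r$ be the number of branch points of $X\to Y:=X/S$. Then, either $g_Y=0$, $r=1$ and $X$ has $p$-rank zero, or we have $2g_Y-2+r\geq0$ and
\[
2g-2\geq\vert S\vert\cdot\max\left\{\tfrac13,\ 2g_Y-2+r\right\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$ be the lengths of the non-free orbits. The Deuring--Shafarevich formula \cite[Chapter 11]{HKT} for the $p$-ranks reads
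\[
\gamma_X-1=\vert S\vert(\gamma_Y-1)+\sum_{i=1}^r\left(\vert S\vert-\ell_i\right).
\]
If $\gamma_X=0$, then $\gamma_Y=0$ and the sum equals $\vert S\vert-1$. Each summand is at least $\vert S\vert/2$, so $r=\ell_1=1$. This is a).

For b), the genus formula gives $2g-2=\vert S\vert(2g_Y-2+r+\sum_i\beta_i)$. If $2g_Y-2+r\geq0$, the inequality follows from \eqref{Beta} with $m=1$. Otherwise, we have $g_Y=0$ and $r=1$. Then, $\gamma_X=1-\ell_1$ yields $\gamma_X=0$.
\end{proof}

In the next lemma, the group is not assumed to have a fixed point.

\begin{lemma}\label{TwoPoints}
Let $X$ have positive $p$-rank and let $H=S\rtimes C\leq\Aut(X)$, where $S$ is a $p$-group and $C$ is cyclic of order prime to $p$. Assume $\vert H\vert>84(g-1)$. Then, $Y:=X/S$ is rational, $X\to Y$ has exactly two branch points, both are fixed by $C$, and $\vert C\vert\geq3$.
\end{lemma}

\begin{proof}
By Lemma \ref{pGroup}, the number $\chi:=2g_Y-2+r$ is non-negative. The group $C$ acts faithfully and tamely on $Y$ and permutes the $r$ branch points. By the genus formula, $\chi/\vert C\vert$ is an expression as in \eqref{42}, with $b$ the number of orbits of $C$ on these points. If $\chi>0$, we obtain $\vert H\vert\leq42\chi\vert S\vert\leq84(g-1)$.

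Hence, $\chi=0$. The case $g_Y=1$, $r=0$ would give $g=1$, so $g_Y=0$ and $r=2$. From $\vert S\vert\leq6(g-1)$, we get $\vert C\vert>14$. An automorphism of a rational curve that interchanges two points is an involution. Therefore, a generator of $C$ fixes both branch points.
\end{proof}

The following lemma refines Stichtenoth's case distinction in \cite{St73}. For odd $p$ and with another constant, it is due to Maria Montanucci \cite{Mo}.

\begin{lemma}\label{Orbits}
Let $\vert G\vert>24g^2$. Then, $X\to X/G$ has exactly two branch points, and exactly one of them is wild.
\end{lemma}

\begin{proof}
The number $\mu:=(2g-2)/\vert G\vert$ is smaller than both $\frac1{42}$ and $\frac{1}{12g+6}$. Let $Y:=X/G$ have $w$ wild branch points and tame branch points with ramification indices $e_j$. Then,
\[
\mu=\mu_0+\sum_{i=1}^w\beta_i\quad\text{with}\quad\mu_0:=2g_Y-2+w+\sum_j\left(1-\frac1{e_j}\right).
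\]
By \eqref{42}, we have $\mu_0\leq0$. The case $\mu_0=0$ is excluded by \eqref{Beta} and \eqref{Stich}. Thus, $\mu_0<0<\mu$. This forces $g_Y=0$ and $w=1$, and it leaves room for at most one tame branch point.

Assume that there is none. Let $I=P\rtimes C$ be the stabiliser of a wild point and $n:=[G:I]$. Then, $2g-2=n(\delta-2\vert I\vert)$, so $n\leq2g-2$ and $\delta>2\vert I\vert$. The genus formula for $P$ gives
\[
2g-2\geq-2\vert P\vert+\left(\delta-\vert I\vert+\vert P\vert\right)>\vert I\vert-\vert P\vert.
\]
If $C\neq1$, this yields $\vert I\vert<4g$ and $\vert G\vert<8g^2$. Hence, $I=P$ and $\vert P\vert=\vert G\vert/n>12g$. By Lemma \ref{pGroup}, the group $P$ acts freely on the other $n-1$ wild points. Since $n<\vert P\vert$, we get $n=1$. Then, $G=P$ contradicts \eqref{Stich}.
\end{proof}

\section{Description of Artin--Schreier curves with many translations}\label{AS}

We call a polynomial in $K[x]$ \emph{reduced} if all its exponents are prime to $p$. Each class in $K[x]/\wp(K[x])$ contains exactly one reduced polynomial. For a finite $\F_p$-vector space $W$ of reduced polynomials, let $X_W$ be the curve with the function field $K(x,\wp^{-1}(W))$.

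By Artin--Schreier theory, the curves $X_W$ are precisely the elementary-abelian $p$-covers of the $x$-line that are unramified outside $\infty$. The Galois group is dual to $W$, and this duality is compatible with the action of every affine substitution of $x$ that lifts to $X_W$. The subcover $y^p-y=f(x)$ has the ramification jump $\deg f$, and the conductor-discriminant formula gives
\begin{equation}\label{GenusW}
2g(X_W)=\sum_{0\neq f\in W}(\deg f-1).
\end{equation}
We refer to \cite[Section 3.7]{St09} and \cite{GV2}, and to \cite[Sections 2, 3 and 5]{Po} for the description by subspaces and reduced representatives over finite fields.

\begin{lemma}\label{Descent}
Let $X_W$ have genus at least $2$ and be defined over an algebraically closed field $K_0\subseteq K$. Then, there are $\alpha\in K^\times$ and $\alpha'\in K$ such that the reduced representative of $f(\alpha x+\alpha')$ lies in $K_0[x]$ for all $f\in W$.
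\end{lemma}

\begin{proof}
All automorphisms of a curve of genus at least $2$ over $K_0$ are defined over $K_0$. Hence, the cover of the line and its branch point descend to $K_0$. We take a coordinate over $K_0$ with a pole at the branch point.
\end{proof}

\begin{definition}
For a reduced polynomial $f$, we define the group
\[
V(f):=\{v\in K\ :\ f(x+v)-f(x)\in\wp(K[x])\}.
\]
We call $f$ \emph{quadratic} if it has the form $\sum_ja_jx^{p^j+1}$.
\end{definition}

The next proposition goes back to \cite{GV1} and \cite{LM}. We include a proof.

\begin{proposition}\label{Translations}
Let $f$ be a reduced polynomial of degree at least $2$.
\begin{enumerate}
\item[a)] Let $f=\sum_{j=0}^ha_jx^{p^j+1}+cx$ with $a_h\neq0$. Then, $\vert V(f)\vert=p^{2h}$ and the elements of $V(f)$ are algebraic over $\F_p(a_0,\ldots,a_h)$.
\item[b)] If $\vert V(f)\vert\geq\deg f$, then $f$ has the form given in a).
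\end{enumerate}
\end{proposition}

\begin{proof}
\underline{a)}: Modulo $\wp(K[x])$, we have
\begin{equation}\label{Difference}
f(x+v)-f(x)\equiv\sum_{j=0}^h\left((a_jv)^{p^{-j}}+a_jv^{p^j}\right)x.
\end{equation}
The $p^h$-th power of the coefficient of $x$ is a separable additive polynomial in $v$ of degree $p^{2h}$. Note that $h=0$ only occurs for odd $p$, since $f$ is reduced.

\underline{b)}: Let $f_1$ be the sum of those terms of $f$ whose exponent is neither $1$ nor of the form $p^j+1$. Assume that $f_1\neq0$ has the leading term $c_ax^a$. We write $a-1=bp^k$ with $p\nmid b$, so that $b\geq2$. For $v\in V(f)$, equation \eqref{Difference} yields
\[
f_1(x+v)-f_1(x)=\wp(q_v)+\lambda_vx
\]
with $\lambda_v\in K$ and a polynomial $q_v$ of degree at most $(a-1)/p$. Differentiation gives
\[
f_1'(x+v)-f_1'(x)=\lambda_v-q_v'.
\]
We compare the coefficients of $x^\ell$ for $\ell:=(b-1)p^k$. Since $\ell\geq(a-1)/2\geq\max\{1,\deg q_v\}$, the coefficient on the right is zero. On the left, it is a polynomial in $v$ of degree $p^k$ with the leading coefficient $ac_a\binom{bp^k}{p^k}=abc_a\neq0$. Hence, $\vert V(f)\vert\leq p^k<\deg f$.
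\end{proof}

The following finiteness statement allows us to read off the moduli of $X_W$ from a single element of $W$.

\begin{proposition}\label{Finite}
Let $V$ be a finite additive subgroup of an algebraically closed field $K_0\subseteq K$. Then, every quadratic polynomial $f\in K[x]$ with $V\subseteq V(f)$ and $\deg f\leq\vert V\vert$ lies in $K_0[x]$.
\end{proposition}

\begin{proof}
These polynomials form an $\F_p$-vector space $U$ that is stable under $\Aut(K/K_0)$. It suffices to prove that $U$ is finite. For $f\in U$ and $v\in V$, we choose $q_v\in K[x]$ with $\wp(q_v)=f(x+v)-f(x)$. The polynomial
\[
b_f(u,v):=q_u(x+v)-q_u(x)-q_v(x+u)+q_v(x)
\]
is annihilated by $\wp$ and hence lies in $\F_p$. It does not depend on the choices and is additive in $f$. As there are only finitely many maps $V\times V\to\F_p$, it remains to show that $b_f\neq0$ for $f\neq0$.

The maps $(x,y)\mapsto(x+v,y+q_v(x)+c)$ with $v\in V$ and $c\in\F_p$ form a group $A$ of order $p\vert V\vert$. It acts on the curve $y^p-y=f(x)$ and fixes the point at infinity. Its commutators are given by $b_f$. The group $V$ acts on the $x$-line with the single jump $1$. By the transitivity of the Herbrand function, $A$ has the upper jump
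\[
1+\frac{\deg f-1}{\vert V\vert},
\]
which lies strictly between $1$ and $2$. By the Hasse--Arf theorem, $A$ is not abelian.
\end{proof}

\begin{proposition}\label{Examples}
Let $Q>1$ be a power of $p$, let $d\geq1$ and let $X$ be the curve \eqref{Extremal} with algebraically independent coefficients. Then, $2g=(p-1)Q^{2d+1}$, $d(X)=d$ and
\[
\vert{\Aut(X)}\vert\geq\frac{4p}{p-1}\,g^2(1+Q).
\]
\end{proposition}

\begin{proof}
Let $f$ be the right-hand side of \eqref{Extremal}. The genus is given by \eqref{GenusW}, and $d(X)\leq d$ is clear. Let $X$ be defined over an algebraically closed field $K_0$. By Lemma \ref{Descent} and \eqref{Difference}, there is an $\alpha\neq0$ such that $\alpha^{Q^{2d+1}+1}$ and all $a_i\alpha^{Q^{2i+1}+1}$ lie in $K_0$. Thus, all $a_i$ lie in $K_0$, and $d(X)=d$.

Let $\zeta$ be a root of unity of order $(p-1)(Q+1)$. Since $(Q^{2i+1}+1)/(Q+1)\equiv1\bmod p-1$, we have $f(\zeta x)=\zeta^{Q+1}f(x)$ with $\zeta^{Q+1}\in\F_p^\times$. Hence, each substitution $x\mapsto\zeta^jx+v$ with $v\in V(f)$ has $p$ lifts to $X$. By Proposition \ref{Translations}, this gives $p(p-1)(Q+1)Q^{4d+2}$ automorphisms, as claimed.
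\end{proof}

\section{Groups with a fixed point}\label{Fixed}

In this section, $G=P\rtimes C$ fixes a point $\infty$ of $X$ and satisfies $\vert G\vert>504(g-1)^2$. In particular, $\vert G\vert>126g^2$. We keep the notation of Section \ref{Genus} and set $Z:=P_2$.

\subsection{The structure of the group} \hfill\\
By \eqref{Stich}, we have $m\leq5g$ and hence $\vert P\vert>25g$. So $P$ is a big action in the sense of \cite{LM}. The facts up to and including Lemma \ref{BigAction}\,a) are known for such actions, see \cite{LM} and \cite{MR}. We derive them in the form we need.

By Lemma \ref{pGroup}, the curve $X/P$ is rational and $P$ acts freely outside $\infty$. The genus formula for $P$ becomes
\begin{equation}\label{GenusP}
2g=\sum_{i\geq2}\left(\vert P_i\vert-1\right).
\end{equation}
Thus, $Z\neq1$. A comparison with the genus formula for $Z$ shows that $X/Z$ is rational as well. The group $G/Z$ acts on it faithfully and fixes the image of $\infty$. We choose a coordinate $x$ such that $V:=P/Z$ is a group of translations and $C$ is generated by $x\mapsto\zeta x$, where $\zeta$ has order $m$. We regard $V$ as a subgroup of $K$.

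By \eqref{GenusP}, the orders of the non-trivial groups $P_i$ with $i\geq2$ add up to at most $4g$. Therefore, the last upper jumps of $P$ and of $Z$ satisfy
\begin{equation}\label{Jumps}
u_P\leq1+\frac{4g}{\vert P\vert}<2\quad\text{and}\quad u_Z\leq1+\frac{4g}{\vert Z\vert}<1+\vert V\vert.
\end{equation}

\begin{lemma}\label{BigAction}
The following statements hold.
\begin{enumerate}
\item[a)] We have $Z=[P,P]$. The first jump of $Z$ has the form $p^h+1$ with
\begin{equation}\label{First}
\vert V\vert\leq p^{2h}\quad\text{and}\quad(\vert Z\vert-1)p^h\leq2g.
\end{equation}
\item[b)] The centraliser $C_0$ of $Z$ in $C$ satisfies $\vert C_0\vert\geq m/(\vert Z\vert-1)>2$.
\item[c)] The group $Z$ is elementary-abelian and central in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{a)}: By the Hasse--Arf theorem and \eqref{Jumps}, the group $P/[P,P]$ has no upper jump other than $1$. Hence, $Z\subseteq[P,P]$. Equality holds because $V$ is abelian.

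Let $i\geq2$ be the first jump of $Z$, so that $Z=P_i\neq P_{i+1}$. We choose a non-trivial homomorphism $Z/P_{i+1}\to\F_p$. It is invariant under conjugation by $P$, since $[P,P_i]\subseteq P_{i+1}$. So it corresponds to a reduced polynomial $f$ of degree $i$ with $V\subseteq V(f)$. We have $i\leq\vert V\vert$ by \eqref{Jumps}. Now, Proposition \ref{Translations} gives $i=p^h+1$ and $\vert V\vert\leq p^{2h}$. The other inequality follows from \eqref{GenusP}.

\underline{b)}: By \eqref{First}, we have
\[
\vert P\vert\leq\frac{4g^2\vert Z\vert}{(\vert Z\vert-1)^2}\leq\frac{16g^2}{\vert Z\vert},
\]
and hence $m>7\vert Z\vert$. The cyclic group $C/C_0$ has order prime to $p$, so it acts faithfully on the Frattini quotient of $Z$. An element of $\mathrm{GL}_r(\F_p)$ has order at most $p^r-1$. This yields $[C:C_0]\leq\vert Z\vert-1$.

\underline{c)}: The centraliser of $Z$ in $G$ is a normal subgroup containing $C_0$. Hence, it contains $[P,C_0]$. Since $C_0$ acts on $V$ by non-trivial scalars, $[P,C_0]$ maps onto $V=P/[P,P]$. As $P$ is a $p$-group, this implies $[P,C_0]=P$. So $Z$ is central in $P$. It is generated by commutators, and $[\sigma,\tau]^p=[\sigma^p,\tau]=1$ for $\sigma,\tau\in P$.
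\end{proof}

\subsection{Equations and moduli} \hfill\\
By Lemma \ref{BigAction}\,c), we have $X=X_W$ for a space $W$ of reduced polynomials with $\vert W\vert=\vert Z\vert$. The smallest degree of a non-zero element of $W$ is $p^h+1$.

\begin{proposition}\label{Equations}
There is a power $Q>1$ of $p$ such that all exponents occurring in $W$ have the form $Q^{2i+1}+1$, and
\[
m\leq(\vert W\vert-1)(Q+1)\quad\text{and}\quad Q^{2d(X)+1}\leq p^h.
\]
\end{proposition}

\begin{proof}
Let $0\neq f\in W$. Since $Z$ is central in $P$, we have $V\subseteq V(f)$. Moreover, $2\leq\deg f\leq\vert V\vert$ by \eqref{Jumps}. By Proposition \ref{Translations}, each exponent of $f$ is $1$ or has the form $p^j+1$. Since $C_0$ centralises $Z$, it fixes $f$. Hence, $n:=\vert C_0\vert$ divides all exponents of $f$. As $n>2$, the exponents $1$ and $2$ do not occur.

Let $Q>1$ be the smallest power of $p$ with $Q\equiv-1\bmod n$. Because of $n>2$, the powers of $p$ that are congruent to $-1$ are exactly the odd powers of $Q$. This proves the claim on the exponents. The bound for $m$ follows from $n\leq Q+1$ and Lemma \ref{BigAction}\,b).

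Now, we write $p^h=Q^{2e+1}$ and take $f\in W$ of degree $p^h+1$. After scaling $x$, we may assume that $f$ is monic. Let $K_0\subseteq K$ be the algebraic closure of the field generated by its $e$ remaining coefficients. Then, $V\subseteq K_0$ by Proposition \ref{Translations}\,a), and so $W\subseteq K_0[x]$ by Proposition \ref{Finite}. Therefore, $d(X)\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for groups with a fixed point] \hfill\\
We apply the above to $G=\Aut(X)$. The description of the function field is Proposition \ref{Equations}. The Jacobian of $X_W$ is isogenous to the product of the Jacobians of its subcovers of degree $p$, and these are supersingular since their polynomials are quadratic (\cite{GV1}, \cite{GV2}). This proves a).

Let $w:=\vert W\vert\geq p$. Proposition \ref{Equations} and \eqref{First} yield
\begin{align*}
\vert G\vert=\vert V\vert\cdot w\cdot m&\leq p^{2h}w(w-1)(1+Q)\\
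&\leq\frac{4w}{w-1}\,g^2\left(1+\left(\frac{2g}{w-1}\right)^{\frac1{2d+1}}\right).
\end{align*}
The last expression is strictly decreasing in $w$, which gives \eqref{Bound}. In the case of equality, we have $w=p$ and $p^h=Q^{2d+1}$. So $X$ has an equation \eqref{Extremal}, whose coefficients are algebraically independent because $d(X)=d$. The converse and the last statement of the theorem follow from Proposition \ref{Examples}.
\end{proof}

\begin{remark}
The assumption $d(X)\geq1$ was not needed for the upper bound in this section. For $d(X)=0$, we obtain a cubic bound for point stabilisers. The Hermitian curves, whose groups have order about $16g^4$, show that the assumption is essential in the next section.
\end{remark}

\section{Arbitrary groups}\label{General}

From now on, let $d(X)\geq1$ and $\vert G\vert>504(g-1)^2$. We have to show that $G$ has a fixed point.

\subsection{Existence of a singular fibre} \hfill\\
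We may assume that $K$ has transcendence degree $d(X)$ over $\F_p$. We choose an algebraically closed subfield $k$ over which $K$ has transcendence degree $1$. Then, $X$ is not defined over $k$.

There is a curve $B$ over $k$ such that $X$, the group $G$ and all points with a non-trivial stabiliser are defined over $k(B)$, and such that $X$ has a stable model $\XX\to B$. This family is not isotrivial. The group $G$ acts on $\XX$, and it acts faithfully on each fibre, because the automorphism scheme of a stable curve is finite and unramified. For these facts, see \cite{DM}.

\begin{proposition}\label{Degenerates}
The family $\XX\to B$ has a singular fibre.
\end{proposition}

\begin{proof}
Assume that the family is smooth. Let $\Omega$ be the set of sections given by the points of $X$ with a non-trivial stabiliser. It consists of two orbits by Lemma \ref{Orbits}.

For $1\neq\sigma\in G$, the fixed scheme $D_\sigma$ is the pullback of the diagonal of $\XX\times_B\XX$ under $(\mathrm{id},\sigma)$. It is an effective divisor containing no fibre, and hence a sum of sections in $\Omega$. Thus, every point of a closed fibre with a non-trivial stabiliser lies on a section in $\Omega$. Lemma \ref{Orbits} also applies to this fibre, which therefore has two non-free orbits. Consequently, sections from different orbits of $\Omega$ are disjoint.

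Let $s\in\Omega$ belong to a wild point with stabiliser $I$, and let $z$ be a closed point of $s$ with stabiliser $H\supseteq I$. Every section in $\Omega$ through $z$ has the form $\tau s$ with $\tau\in G$, and then $\tau z=z$ gives $\tau\in H$. Each element of $H$ fixes one of these sections. So $H$ is the union of the conjugates of its subgroup $I$, which implies $H=I$. Hence, $s$ meets no other section in $\Omega$.

Now, let $\sigma\in I$ have order $p$. It acts trivially on the tangent line at the wild point, so $s$ has a multiplicity $a\geq2$ in $D_\sigma$. By the above, $D_\sigma\cdot s=a\,s^2$. On the other hand, the normal bundle of the diagonal is the relative tangent bundle. This gives $\OO(D_\sigma)\vert_s\cong T_{\XX/B}\vert_s$ and $D_\sigma\cdot s=s^2$. We conclude $s^2=0$.

However, a section of a non-isotrivial smooth family of curves of genus at least $2$ over a projective curve has negative self-intersection. This holds in every characteristic by a theorem of Szpiro \cite{Sz}, and we have reached a contradiction.
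\end{proof}

\subsection{The action at a node} \hfill\\
Let $X_0$ be a singular fibre and let $R=k[[\pi]]$ be the completed local ring of $B$ at the corresponding point. We replace $\XX$ by its base change to $R$. By points of $X$, we now mean points over an algebraic closure of $k((\pi))$.

The stable curve $X_0$ has at most $3g-3$ nodes, each with two branches. Hence, the stabiliser $H\leq G$ of any branch at any node satisfies
\begin{equation}\label{LargeH}
\vert H\vert\geq\frac{\vert G\vert}{6g-6}>84(g-1).
\end{equation}

\begin{lemma}\label{Node}
We have $H=S\rtimes C$, where $S$ is a non-trivial $p$-group and $C$ is cyclic of order prime to $p$. Furthermore, the following statements hold.
\begin{enumerate}
\item[a)] An element of $H\setminus S$ acts non-trivially on both branches. It fixes no point of $X$ that specialises to the node.
\item[b)] An element of $S$ that acts non-trivially on both branches fixes a point of $X$ that specialises to the node.
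\end{enumerate}
\end{lemma}

\begin{proof}
The completed local ring of $\XX$ at the node is the normal domain
\[
A=R[[u,v]]/(uv-\pi^a)
\]
for some $a\geq1$. Let $\mathfrak m$ be its maximal ideal. The group $H$ acts faithfully on $A$ and preserves the prime ideals $(\pi,u)$ and $(\pi,v)$ of the two branches. The divisor of $u$ is supported on the branches, so it is invariant under $H$. Thus, for each $\sigma\in H$, there is a unit $\varepsilon_\sigma\in A^\times$ with
\[
\sigma(u)=\varepsilon_\sigma u\quad\text{and}\quad\sigma(v)=\varepsilon_\sigma^{-1}v.
\]
Let $S$ be the kernel of the character $H\to k^\times$, $\sigma\mapsto\varepsilon_\sigma\bmod\mathfrak m$. It acts trivially on $\mathfrak m/\mathfrak m^2$ and is therefore a $p$-group. This gives the decomposition of $H$. Groups of order prime to $p$ satisfy Hurwitz's bound, so $S\neq1$ by \eqref{LargeH}.

An element $\sigma$ acts trivially on a branch if and only if $\varepsilon_\sigma-1$ vanishes on it. At a point of $X$ that specialises to the node, we have $u\neq0$. Hence, $\sigma$ fixes this point if and only if $\varepsilon_\sigma-1$ vanishes there.

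In a), the element $\varepsilon_\sigma-1$ is a unit. In b), it is a non-zero element of $\mathfrak m$ and so lies in a prime ideal of height one. This prime belongs to neither branch. Therefore, it does not contain $\pi$ and defines a point of $X$.
\end{proof}

\subsection{Existence of a fixed point} \hfill\\
We now combine the local description with the estim
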